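\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hypo}{Hypothesis}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Card}{\operatorname{Card}}

\title{On the mean height of ternary cyclotomic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p<q<r$ be odd primes and let $A(pqr)$ be the largest modulus of a coefficient of the
cyclotomic polynomial $\Phi_{pqr}$. This height can be close to $2p/3$. We show that its mean
value with respect to $r$ and $q$ is equivalent to $(\log p)^3/(30\,\zeta(3))$, and that its
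typical order is $(\log p)^2\log\log p$. For every fixed pair $(p,q)$, we also find the mean and
the typical order with respect to $r$, up to constant factors. The coefficients are written as
ergodic sums over a rotation of $\T^2$, and the proof relies on decorrelation estimates for the
small divisors of this rotation.
\end{abstract}

\maketitle
\tableofcontents

\section*{\bf Introduction}

For the cyclotomic polynomial $\Phi_n$, a classical problem is to estimate the height $A(n)$, the
largest modulus of its coefficients. The height is $1$ if $n$ has at most two odd prime factors.
The first non-trivial case is therefore the ternary one, $n=pqr$ with $2<p<q<r$.

In this case the extreme values are well understood. A.~S.~Bang \cite{Bang} proved in 1895 that
$A(pqr)\le p-1$. Y.~Gallot and P.~Moree \cite{GaMo} found heights larger than
$(\frac23-\varepsilon)p$ for all large $p$, and $\frac23p$ is an upper bound (see \cite{JMRSV},
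based on work of J.~Zhao and X.~Zhang). At the other end, G.~Bachman \cite{Bach} and N.~Kaplan
\cite{Ka} gave, for every $p$, infinite families of height $1$.

Much less is known about the height for most values of $q$ and $r$. The closest earlier work is due
to B.~Bzd\k{e}ga \cite{Bz}. He bounded $A(pqr)$ in terms of the inverses of $q$ and $r$ modulo
$p$, and deduced that the mean height, for a given $p$, is at most $(p+1)/2$. His bound also gives
density results, taken up in \cite{LMOSS}. To our knowledge, the published upper bounds for the
mean and for the typical height are all linear in $p$, and the true orders have remained open.

We determine both of them. Let $\rho<p/2$ be the positive integer such that
$\rho q\equiv\pm1 \bmod p$. For every pair $p<q$, when $r$ varies, the mean height has order
$(\log\rho)^3$ and the typical height has order $(\log\rho)^2\log\log\rho$
(Theorem \ref{order}). Under a mild Diophantine condition on $q$, the mean is equivalent to
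$(\log p)^3/(30\,\zeta(3))$ (Theorem \ref{asymp}). The same formula holds after averaging over $q$
(Corollary \ref{meanq}).

The starting point, in Section \ref{sec1}, is Kaplan's expression of the coefficients. We read it
as a combination of ergodic sums of length $p$ of indicator functions of polygons, over a rotation
of $\T^2$. Such sums are governed by a few resonant frequencies, as in the work of J.~Beck
\cite{Beck} and of D.~Dolgopyat and B.~Fayad \cite{DoFa} on random toral translations. Here the
rotation is rational and ranges over a finite set, and we have to maximise over the index of the
coefficient. The asymptotic formula, obtained in Section \ref{sec2}, comes from computing this
maximum for one resonance and showing that two strong resonances seldom occur together.

The lower bounds and the decorrelation estimate are proved in Sections \ref{sec3} and \ref{sec4}.
The Appendix contains the Fourier expansion of the ergodic sums.

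\section{\bf Order of magnitude of the height}\label{sec1}

{\bf Notation.} We write $e(x)=e^{2\pi ix}$, $\hat f(\xi)=\int f(x)e(-\xi\cdot x)\,dx$, and
$\|x\|$ for the distance from $x$ to $\Z$. The constants in $O$, $\ll$, $\asymp$ are absolute.
Throughout, $p<q<r$ are odd primes, $n=pqr$, $\Phi_n(z)=\sum_{0\le k<n}a(k)z^k$ and $A=A(n)$.

The integers $0<\sigma<p$, $0<\tau<q$ are defined by $\sigma q+\tau p=pq+1$, and we set
\[
\rho=\min(\sigma,p-\sigma),\qquad \ell=2+\log\rho,\qquad L=\log p .
\]

\subsection{\bf Reminders}

\

{\bf Averaging over $r$.} For fixed $p<q$ and primes $r>q$, the height $A(pqr)$ depends only on
$r \bmod pq$ \cite{Ka}. Let $\PP$ and $\E$ be the uniform probability and the expectation on
$(\Z/pq\Z)^*$. By the prime number theorem in progressions, $\PP$ gives the relative density of a
set of primes $r$ defined by a condition on $A$, and
\[
\bar A(p,q):=\lim_{y\to\infty}\frac1{\pi(y)}\sum_{q<r\le y}A(pqr)=\E(A).
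\]
If $\bar r$ is the inverse of $r$ modulo $pq$, we put $(u,v)=(\sigma\bar r/p,\ \tau\bar r/q)\in\T^2$.
Let $\PP'$ be the uniform law on the group $(\frac1p\Z/\Z)\times(\frac1q\Z/\Z)$. The law of
$(u,v)$ is $\PP'$ conditioned by $u\ne0$, $v\neq0$. Hence, for any event $F$,
\begin{equation}\label{compare}
\PP'(F)-2/p\le\PP(F)\le2\,\PP'(F).
\end{equation}
For $h\in\Z^2$, the character $e(h_1u+h_2v)$ of this group is trivial if and only if
$h\in p\Z\times q\Z$.

{\bf Selberg's polynomials} (\cite[Chapter 1]{Mo}). For $0<\varepsilon<\frac12$ and an integer
$N\ge1$, there are real trigonometric polynomials $S^\pm$ of degree at most $N$ such that
\begin{equation}\label{selberg}
S^-(\theta)\le 1_{\|\theta\|\le\varepsilon}\le S^+(\theta),\qquad
\int_\T S^\pm=2\varepsilon\pm\frac1{N+1}.
\end{equation}
In particular their Fourier coefficients are bounded by $2\varepsilon+\frac1{N+1}$.

{\bf Binary polynomials.} We have $\Phi_n(z)=\Phi_{pq}(z^r)/\Phi_{pq}(z)$ and (see \cite{LaLe})
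\begin{equation}\label{binary}
\Phi_{pq}(z)=\frac{(1-z)(1-z^{pq})}{(1-z^p)(1-z^q)}
=\sum_{\substack{0\le i<\sigma\\0\le j<\tau}}z^{iq+jp}
-z\sum_{\substack{0\le i<p-\sigma\\0\le j<q-\tau}}z^{iq+jp}.
\end{equation}
The first expression gives $1/\Phi_{pq}(z)=\sum_{m\ge0}g(m)z^m$, where $g$ is $pq$-periodic and
equals $1_{[0,p)}-1_{[q,q+p)}$ on $[0,pq)$.

\subsection{\bf The coefficients as ergodic sums}

\

For a bounded set $P\subset\R^2$ and $k\in\Z$, let
\[
S(P,k)=\sum_{i,j\in\Z:\ (i/p,\,j/q)\in P}g\bigl(k-r(iq+jp)\bigr).
\]
Let $T(t)=\{x\ge0,\ y\ge0,\ x+y\le t\}$, which is empty if $t<0$, and
\[
R_0=[0,\tfrac{\sigma-1}p]\times[0,\tfrac{\tau-1}q],\qquad
R_1=[0,\tfrac{p-\sigma-1}p]\times[0,\tfrac{q-\tau-1}q].
\]
As in \cite{Ka}, we multiply the series $1/\Phi_{pq}(z)$ by $\Phi_{pq}(z^r)$. The two expressions
in \eqref{binary} give, for $0\le k<n$,
\begin{align}
a(k)&=S\bigl(T(\tfrac kn),k\bigr)-S\bigl(T(\tfrac{k-r}n),k-r\bigr),\label{tri}\\
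a(k)&=S\bigl(R_0\cap T(\tfrac kn),k\bigr)-S\bigl(R_1\cap T(\tfrac{k-r}n),k-r\bigr).\label{rect}
\end{align}
The congruence $m\equiv-r(iq+jp) \bmod pq$ means that $(i/p,j/q)\equiv-m(u,v) \bmod \Z^2$. So
$S(P,k)$ is the difference of two ergodic sums of length $p$ for the rotation by $-(u,v)$.
Equivalently, with $I_k=[-\frac kp,1-\frac kp)$,
\begin{equation}\label{count}
S(P,k)=\Card\bigl(\Lambda\cap(P\times I_k)\bigr)-\Card\bigl(\Lambda\cap(P\times I_{k-q})\bigr),
\end{equation}
where $\Lambda=\{(x,y,m/p):\ m\in\Z,\ (x,y)\equiv-m(u,v) \bmod \Z^2\}$ is a lattice of covolume
$1/p$.

The dual lattice $\Lambda^*$ consists of the vectors $\xi=(h_1,h_2,p\theta)$ with $h\in\Z^2$ and
$\theta\equiv h_1u+h_2v \bmod 1$. For such a vector $J:=pq\,\theta$ is an integer and, modulo $1$,
\begin{equation}\label{cong}
qr\theta\equiv\frac{h_1}p,\qquad pr\theta\equiv\frac{h_2}q,\qquad
r\theta\equiv(h_1-h_2)\frac\sigma p+\frac{h_2}{pq}.
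\end{equation}
We call $\xi$ \emph{trivial} if $h\in p\Z\times q\Z$.

Let $2/p\le\delta\le1$ and $V=p\delta$. We define
\[
H_\delta(\xi)=\min_{(k_1,k_2)}\ \max(1,\delta|k_1|)\,\max(1,|k_2|)\,\max(1,p|\theta|),
\]
where $(k_1,k_2)$ runs over the six ordered pairs of distinct forms among $h_1$, $h_2$, $h_1-h_2$.
The vectors with $H_\delta(\xi)\le V$ are the \emph{resonances}. A set $P$ is
\emph{$\delta$-admissible} if it is a translate of $T(t)$ with $t\le\delta$, or a product of two
intervals of length at most $1$, one of which has length at most $\delta$.

\begin{prop}\label{expand}
Let $\kappa(\theta)=(1-e(-p\theta))(1-e(-q\theta))/(2\pi i\theta)$, $\kappa(0)=0$. If $P$ is
$\delta$-admissible, then $|\hat 1_P(h)\kappa(\theta)|\ll V/H_\delta(\xi)$ for all
$\xi\in\Lambda^*$, and
\[
S(P,k)=\sum_{H_\delta(\xi)\le V}\hat 1_P(h)\,\kappa(\theta)\,e(k\theta)+O(\Delta_\delta),
\qquad \Delta_\delta:=\sum_{H_\delta(\xi)\le V}\log^2\frac{2V}{H_\delta(\xi)} .
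\]
Both sums run over $\xi\in\Lambda^*$, including $\xi=0$.
\end{prop}

The proof is postponed to the Appendix.

Each of the rectangles $R_0$, $R_1$ has a side of length at most $\rho/p$. Its intersection with
$T(t)$ is a disjoint union of at most two rectangles and one closed triangle, all of them
$(2\rho/p)$-admissible. So \eqref{rect} for $\delta=2\rho/p$, and \eqref{tri} for $\delta=1$, give
\begin{equation}\label{upper}
A\ll\log^2(2V)+\sum_{\xi\ne0,\ H_\delta(\xi)\le V}\frac V{H_\delta(\xi)},
\qquad\delta\in\{2\rho/p,\ 1\}.
\end{equation}

\begin{lem}\label{first}
a) There are $O(1)$ trivial resonances, and the non-zero ones satisfy $H_\delta\ge V/2$.

b) For each pair $(k_1,k_2)$ and all integers $i,j,l\ge0$, the mean number of non-trivial
$\xi\in\Lambda^*$ with $\delta|k_1|\le2^i$, $|k_2|\le2^j$, $p|\theta|\le2^l$ is $O(2^{i+j+l}/V)$.

c) For $\lambda\ge1$, the number $Z(\lambda)$ of $\xi\neq0$ with $H_\delta(\xi)\le V/\lambda$
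satisfies $\E Z(\lambda)\ll\lambda^{-1}\log^2(2V)$.
\end{lem}

\begin{proof}
a) A resonance has $|h_1|,|h_2|\le2p$ and $|\theta|\le1$, which leaves $O(1)$ trivial vectors. If
$\xi\ne0$ is trivial, then either $|\theta|\ge1$, or two of the numbers $|h_1|$, $|h_2|$,
$|h_1-h_2|$ are at least $p/2$.

b) For $h\notin p\Z\times q\Z$, the point $h_1u+h_2v$ is uniformly distributed on the elements of
order $d$ of $\T$, for some $d\in\{p,q,pq\}$. The mean number of its representatives with
$|\theta|\le\varepsilon$ is thus at most
\begin{equation}\label{oneh}
2\varepsilon d/\varphi(d)\le4\varepsilon .
\end{equation}
We take $\varepsilon=2^l/p$ and sum over the $O(2^{i+j}/\delta)$ values of $h$.

c) If $\lambda>V$, then $Z(\lambda)=0$. Otherwise the region $H_\delta\le V/\lambda$ is covered by
$O(\log^2(2V))$ boxes as in b), with $2^{i+j+l}\asymp V/\lambda$.
\end{proof}

\subsection{\bf Bounds for the height}

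\

Lemma \ref{first} and \eqref{upper} will provide the upper bounds. In the other direction we use
the following proposition, proved in Section \ref{sec3}.

\begin{prop}\label{lower}
There is an absolute constant $c>0$ such that, if $\rho$ is large enough:

a) $\PP(A\ge c\lambda)\ge c\,\ell^2/\lambda$ for every integer $\lambda$ with
$\ell^2\le\lambda\le\rho^{1/8}$;

b) $\PP(A<c\,\eta^2\ell^2\log\ell)\ll\eta+\ell^{-1/20}$ for every $\eta\in(0,\frac12)$.
\end{prop}

\begin{thm}\label{order}
1) Uniformly for all odd primes $p<q$, we have $\bar A(p,q)\asymp\ell^3$.

2) For every $\varepsilon>0$ there is $C(\varepsilon)$ such that, for all odd primes $p<q$, the
primes $r$ satisfying
\[
C(\varepsilon)^{-1}\,\ell^2\log\ell\le A(pqr)\le C(\varepsilon)\,\ell^2\log\ell
\]
have relative density at least $1-\varepsilon$.
\end{thm}

\begin{proof}
We take $\delta=2\rho/p$, so that $V=2\rho$. By \eqref{upper},
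$A\ll\ell^2+\sum_\lambda\lambda Z(\lambda)$, where $\lambda$ runs over the powers of $2$ in
$[1,V]$. Each term has mean $O(\ell^2)$, hence $\E(A)\ll\ell^3$.

Let $y\ge2$. Outside an event of probability $O(\ell^2/y)$ we have $Z(y)=0$, and only the terms
with $\lambda<y$ remain. Markov's inequality gives $\PP(A\ge y)\ll\ell^2y^{-1}\log y$. For
$y=C\ell^2\log\ell$ with $C\geq 2$, this is $O(C^{-1}\log C)$.

Since $A\ge1$, the lower bounds are clear if $\rho$ stays bounded. For $\rho$ large, we have
$\E(A)\gg\sum_\lambda\lambda\,\PP(A\ge c\lambda)\gg\ell^3$ by Proposition \ref{lower} a), the sum
being over the powers of $2$ in $[\ell^2,\rho^{1/8}]$. The lower bound in 2) follows from
Proposition \ref{lower} b).
\end{proof}

\subsection{\bf A related case: three primes of the same size}

\

From here to the end of Section \ref{sec2} we take $\delta=1$ and write $H=H_1$. Let $d_1\le d_2$
be the two smallest of the numbers $|h_1|$, $|h_2|$, $|h_1-h_2|$. The third one is $d_1+d_2$, and
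\[
H(\xi)=\max(1,d_1)\max(1,d_2)\max(1,p|\theta|).
\]
The \emph{type} of $\xi$ is the triple of the least integers $i,j,l\ge0$ with $d_1\le2^i$,
$d_2\le2^j$, $p|\theta|\le2^l$. Thus $H(\xi)\asymp2^{i+j+l}$.

The mean height remains polylogarithmic when $r$ is too small to be equidistributed modulo $pq$.

\begin{prop}
The mean of $A(pqr)$ over the primes $x<p<q<r\le2x$ is $O((\log x)^6)$ as $x\to\infty$.
\end{prop}

\begin{proof}
Consider the non-trivial resonances of a given type. By \eqref{cong}, the integer $N=Jr\ne0$
satisfies $p\mid N-h_1$, $q\mid N-h_2$, $r\mid N$, and $|N|\le2^{l+2}x^2\ll x^3$. Given $(h,N)$,
there are $O(1)$ possible triples $(p,q,r)$ if $N\notin\{h_1,h_2\}$, and $O(x^2)$ otherwise. So
there are $O(2^{i+j+l}x^2)$ possibilities for $(p,q,r,\xi)$, and they contribute $O(x^3)$ to the
sum of \eqref{upper} over all triples of primes. There are $O((\log x)^3)$ types and
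$\asymp(x/\log x)^3$ triples.
\end{proof}

\section{\bf An asymptotic formula for the mean height}\label{sec2}

\subsection{\bf Regular resonances and decorrelation}

\

In this section $p$ tends to infinity. The estimates are uniform in the primes $q$ satisfying the
following assumption.

\begin{hypo}\label{hyp}
We have $q>p^2$, and $\|\gamma\sigma/p\|\ge L^{-2}$ for all integers $1\le\gamma\le L$.
\end{hypo}

The areas of the two triangles in \eqref{tri} differ by at most $1/pq$, and $|\kappa|\le2p$.
Proposition \ref{expand} therefore gives, for $0\le k<n$,
\begin{equation}\label{ak}
a(k)=\sum_{\xi\ne0,\ H(\xi)\le p}c_k(\xi)+O(\Delta_1),
\end{equation}
where
\[
c_k(\xi)=\hat1_{T(k/n)}(h)\,\kappa(\theta)\,(1-e(-r\theta))\,e(k\theta).
\]
We have $c_k(\xi)\ll\mu(\xi):=p/H(\xi)$, and $\E(\Delta_1)\ll L^2$ by Lemma \ref{first} c).

Let $K=L^{10}$. We say that $\xi\in\Lambda^*$ is \emph{regular} if
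\begin{equation}\label{regular}
d_1\ge K,\quad d_2\ge Kd_1,\quad p|\theta|\ge K,\quad\mu(\xi)\ge K,\quad\gcd(h_2,J)<K .
\end{equation}
In this case $\mu(\xi)=1/(d_1d_2|\theta|)$, $0<|h_1|,|h_2|\le2p/K^3$ and $|\theta|\le1/K$.
Moreover $\xi$ is primitive in $\Lambda^*$ if and only if $\gcd(h_1,h_2,J)=1$, since a common
divisor is prime to $pq$. Let $\mathcal R$ be the set of regular primitive vectors with
$\theta>0$. Let $\mathcal X$ be the set of non-zero resonances which are not integer multiples of
an element of $\mathcal R$.

\begin{lem}\label{except}
We have $\E\sum_{\xi\in\mathcal X}\mu(\xi)\ll L^2\log L$.
\end{lem}

\begin{proof}
An element of $\mathcal X$ is of the form $m\xi_0$, with $\xi_0$ primitive and not regular.
Distinguishing the cases $|m|<K$ and $|m|\ge K$, we see that it satisfies one of the conditions
\[
d_1<K^2,\quad d_2<Kd_1,\quad p|\theta|<K^2,\quad\mu(\xi)<K,\quad\gcd(h_2,J)\ge K .
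\]
The first four conditions allow $O(L^2\log K)$ types. By Lemma \ref{first}, each type contributes
$O(1)$ to the mean.

For the remaining vectors, $0<|h_1|,|h_2|<p$ and $q\le|J|\le pq$. A given triple $(h,J)$ of this
kind occurs with probability at most $2/pq$, and $\mu=pq/(d_1d_2|J|)$. Since $|h_2|$ is $d_1$,
$d_2$ or $d_1+d_2\le2d_2$, we have, summing over these triples,
\begin{equation}\label{gcd}
\sum_{D\ge K}\ \sum_{D\mid h_2,\ D\mid J}\frac1{d_1d_2|J|}\ll\sum_{D\ge K}\frac{L^3}{D^2}\ll1 .
\end{equation}
This proves the lemma.
\end{proof}

{\bf The contribution of one resonance.} For $y\in[0,1]^3$, let $B_y$ be the convolution on $\T$
of the indicator functions of $[0,y_1]$, $[0,y_2]$, $[0,y_3]$, minus its mean:
\[
B_y(x)=\sum_{m\ne0}e(mx)\prod_{j=1}^3\frac{1-e(-my_j)}{2\pi im}.
\]
It is $1$-Lipschitz and bounded by $1$. We put $\omega(y)=\max B_y-\min B_y$.

The non-negative even functions on $\T$ which are non-increasing on $[0,\frac12]$ form a class
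stable under convolution, as one sees by writing them as superpositions of indicator functions of
centred arcs. So, after centring the three arcs, the maximum is at $0$ and the minimum at
$\frac12$. This gives
\[
\omega(y)=4\sum_{m\ge1,\ m\text{ odd}}\ \prod_{j=1}^3\frac{\sin\pi my_j}{\pi m}.
\]
Therefore $\omega$ defines a continuous function on $\T^3$, and
\begin{equation}\label{thirty}
\int_{\T^3}\omega=\frac{32}{\pi^6}\sum_{m\ge1,\ m\text{ odd}}\frac1{m^6}=\frac1{30}.
\end{equation}

\begin{lem}\label{one}
For $\xi\in\mathcal R$, we have
\[
M(\xi):=\max_{0\le k<n}\Bigl|\sum_{m\ne0,\ H(m\xi)\le p}c_k(m\xi)\Bigr|
=\mu(\xi)\bigl(\omega(p\theta,q\theta,r\theta)+O(K^{-1/2})\bigr).
\]
\end{lem}

\begin{proof}
Write $\mu=\mu(\xi)$ and $B=B_y$, where $y=(p\theta,q\theta,r\theta) \bmod 1$. Since
$\mu(m\xi)=\mu/|m|^3$, we may sum over all $m\ne0$ with an error $O(\mu^{1/3})=O(\mu K^{-2/3})$.
By direct integration,
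\[
\hat1_{T(t)}(mh)=\frac1{(2\pi im)^2}\sum_\nu\frac{e(-m\nu t)}{\prod_{\nu'\ne\nu}(\nu-\nu')},
\]
where $\nu,\nu'$ run over the three distinct integers $0,h_1,h_2$. Hence
\[
\sum_{m\ne0}c_k(m\xi)=\frac1\theta\sum_\nu\frac{B(k\theta-\nu k/n)}{\prod_{\nu'\ne\nu}(\nu-\nu')}.
\]
The three denominators are $d_1(d_1+d_2)$, $-d_1d_2$ and $d_2(d_1+d_2)$. Let $\nu_1,\nu_2$
correspond to the first two. As $d_2\ge Kd_1$, the sum equals
\[
\mu\bigl(B(x_1)-B(x_2)+O(1/K)\bigr),\qquad x_j=k\theta-\nu_jk/n .
\]
It remains to see that the points $(x_1,x_2)$ are $O(1/K)$-dense in $\T^2$. We first choose
$k\in[0,n-pq)$ such that $x_1-x_2=\pm d_1k/n$ is within $O(p/r)=O(1/p)$ of a prescribed value
modulo $1$. Then we increase $k$ by at most $1/\theta\le p$. This carries $k\theta$ round the
circle by steps $\theta\le1/K$, while the $\nu_jk/n$ move by $O(p^2/n)$.
\end{proof}

The next proposition, proved in Section \ref{sec4}, shows that the contributions of distinct
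elements of $\mathcal R$ can be treated separately.

\begin{prop}\label{decor}
For $\lambda\ge K$, the mean number of pairs $\xi\ne\xi'$ in $\mathcal R$ with
$\mu(\xi),\mu(\xi')\ge\lambda$ is $O(L^4/\lambda^2)$.
\end{prop}

\begin{thm}\label{asymp}
As $p\to\infty$, uniformly in the primes $q$ satisfying Hypothesis \ref{hyp},
\[
\bar A(p,q)=\Bigl(\frac1{30\,\zeta(3)}+o(1)\Bigr)(\log p)^3 .
\]
\end{thm}

\begin{proof}
{\it 1) Reduction to a sum over $\mathcal R$.} In \eqref{ak} we group the multiples of each
$\xi\in\mathcal R$. We bound $A$ from above by the triangle inequality, and from below by choosing
the $k$ which realises $M(\xi)$ for the element of $\mathcal R$ with the largest $\mu$, if
$\mathcal R\neq\emptyset$. Since $M\ll\mu$, this gives
\[
\Bigl|A-\sum_{\xi\in\mathcal R}M(\xi)\Bigr|\ll\Delta_1+\sum_{\xi\in\mathcal X}\mu(\xi)
+\sum_{\xi\ne\xi'\in\mathcal R}\min(\mu(\xi),\mu(\xi')).
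\]
By Proposition \ref{decor} with $\lambda=K,2K,4K,\dots$, the last sum has mean $O(L^4/K)$. Also
$\E\sum_{\mathcal R}\mu\ll L^3$ by Lemma \ref{first}. Lemmas \ref{except} and \ref{one} now yield
\begin{equation}\label{reduce}
\E(A)=\E\sum_{\xi\in\mathcal R}\mu(\xi)\,\omega(p\theta,q\theta,r\theta)+O(L^2\log L).
\end{equation}

{\it 2) An explicit sum.} Let $\Omega$ be the set of $(h,J)\in\Z^3$ with
\[
d_1\ge K,\qquad d_2\ge Kd_1,\qquad J\ge Kq,\qquad d_1d_2J\le pq/K .
\]
For $D\ge1$ and $f$ continuous on $\T^3$, we put
\[
\Sigma_D(f)=\sum_{(h,J)\in\Omega\cap D\Z^3}\frac1{d_1d_2J}\,
f\Bigl(\frac Jq,\ \frac Jp,\ (h_1-h_2)\frac\sigma p\Bigr).
\]
A triple of $\Omega$ comes from a vector of $\Lambda^*$ for exactly one class $r \bmod pq$ if $J$
is prime to $pq$, and for no class otherwise. The triples with $J$ not prime to $pq$, and by
\eqref{gcd} those with $\gcd(h_2,J)\ge K$, have total weight $o(L^3)$. By the continuity of
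$\omega$, the term $h_2/pq$ in \eqref{cong} can be omitted. M\"obius inversion of the condition
$\gcd(h_1,h_2,J)=1$ then turns \eqref{reduce} into
\begin{equation}\label{moebius}
\E(A)=\sum_{D\ge1}\text{M\"ob}(D)\,\Sigma_D(\omega)+o(L^3).
\end{equation}
Note that $\Sigma_D(f)\ll\|f\|_\infty L^3/D^3$, uniformly in $D$.

{\it 3) Equidistribution.} We claim that, for fixed $D$ and $f$,
\begin{equation}\label{equi}
L^{-3}\,\Sigma_D(f)\longrightarrow D^{-3}\int_{\T^3}f .
\end{equation}
It is enough to treat the characters $f(y)=e(\alpha y_1+\beta y_2+\gamma y_3)$.

To each pair $0<d_1<d_2$ correspond twelve vectors $h$: there are two orders for the gaps between
the points $0,h_1,h_2$, and six ways to label these points. In the variables $\log d_1$,
$\log d_2$, $\log(J/q)$, the region of summation has volume $(\frac1{12}+o(1))L^3$. This proves
\eqref{equi} for $f=1$.

If $(\alpha,\beta)\ne(0,0)$, then $\|D(\alpha/q+\beta/p)\|\ge1/q$ for $p$ large, because $q>p^2$.
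For fixed $h$, $J$ runs over the multiples of $D$ in an interval contained in $[Kq,\infty)$. By
Abel summation the sum over $J$ is $O(1/(Kd_1d_2))$, so $\Sigma_D(f)\ll L^2/K$.

If $\alpha=\beta=0$ and $\gamma\ne0$, then $\|D\gamma\sigma/p\|\ge L^{-2}$ for $p$ large. In each
of the twelve cases, $h_1-h_2$ is $\pm d_1$, $\pm d_2$ or $\pm(d_1+d_2)$. We apply Abel summation
to $d_1$ in the first situation and to $d_2$ in the other two, and get $\Sigma_D(f)\ll L^4/K$.

This proves \eqref{equi}. The theorem follows from \eqref{moebius} and \eqref{thirty} by dominated
convergence.
\end{proof}

\subsection{\bf Application: averaging over $q$}

\begin{cor}\label{meanq}
The lower and the upper limit, as $x\to\infty$, of
\[
\frac1{\pi(x)}\sum_{p<q\le x}\bar A(p,q)
\]
are both equivalent to $(\log p)^3/(30\,\zeta(3))$ as $p\to\infty$.
\end{cor}

\begin{proof}
As $q$ runs over the primes, $\sigma$ is equidistributed in $\{1,\dots,p-1\}$. So Hypothesis
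\ref{hyp} fails for a set of primes $q$ of relative density $O(1/L)$. For these we use the bound
$\bar A(p,q)\ll L^3$ of Theorem \ref{order}, and for the others Theorem \ref{asymp}.
\end{proof}

\begin{rem}
We have $\rho\ge\sqrt p$ outside a set of primes $q$ of relative density $O(p^{-1/2})$. By Theorem
\ref{order}, the typical height thus has order $(\log p)^2\log\log p$, and the mean is carried by
a small proportion of the primes $r$. We do not know whether $A/((\log p)^2\log\log p)$ converges
in probability.
\end{rem}

\section{\bf Proof of Proposition \ref{lower} (lower bounds)}\label{sec3}

We bound $A$ from below by means of the values of $\Phi_n$ at roots of unity, a classical device
(cf. \cite{BPV}). The large values are found by a second moment argument and then added up by a
Riesz product. Throughout, $\rho$ is large.

{\bf Fourier coefficients.} Let $s(x)=|\sin\pi x|$ and
$\tilde a(\theta)=\frac1n\sum_{k<n}a(k)e(k\theta)=\frac1n\Phi_n(e(\theta))$, so that
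$|\tilde a|\le A$. At a primitive $pq$-th root of unity $z$, we have
\[
|\Phi_n(z)|=r\,\frac{|\Phi_{pq}'(z^r)|}{|\Phi'_{pq}(z)|},\qquad
|\Phi_{pq}'(z)|=\frac{pq\,|1-z|}{|1-z^p|\,|1-z^q|}.
\]
Let $\theta_h\in(-\frac12,\frac12]$ represent $h_1u+h_2v$. By \eqref{cong}, if $p\nmid h_1$ and
$q\nmid h_2$,
\begin{equation}\label{value}
|\tilde a(\theta_h)|=\frac{s(p\theta_h)\,s(q\theta_h)\,s(r\theta_h)}
{pq\ s(\theta_h)\,s(h_1/p)\,s(h_2/q)} .
\end{equation}

{\bf Choice of the frequencies.} Let $X=\rho^{1/8}$, and let $\mathcal H$ be the set of pairs of
coprime integers such that
\[
\frac p\rho X^2\le h_1\le\frac p\rho X^3,\qquad1\le h_2\le X,\qquad
\Bigl\|(h_1-h_2)\frac\rho p\Bigr\|\ge\frac18 .
\]

\begin{lem}
We have $W:=\sum_{h\in\mathcal H}(h_1h_2)^{-1}\asymp\ell^2$.
\end{lem}

\begin{proof}
The pairs satisfying the first two inequalities have total weight $(1+o(1))\log^2X$. The sum of
the inverse squares of the primes is less than $0.46$, so those which are not coprime have weight
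at most $(0.46+o(1))\log^2X$.

Let $d=\lceil p/(4\rho)\rceil\le p/\rho$. Then $\|d\rho/p\|\ge\frac14$, so the third inequality
cannot fail for both $(h_1,h_2)$ and $(h_1+d,h_2)$. As $d\le h_1/X^2$, the pairs for which it
fails have weight at most $(\frac12+o(1))\log^2X$.
\end{proof}

For $h\in\mathcal H$ we put $\mu_h=1/(h_1h_2|\theta_h|)$. Given $\eta\in(0,\frac12)$, we call $h$
\emph{bad} if $\|p\theta_h\|<\eta$ or $\|q\theta_h\|<\eta$. By \eqref{cong} we have
$s(r\theta_h)\ge\frac14$, so \eqref{value} gives
\begin{equation}\label{good}
|\tilde a(\theta_h)|\ge\pi^{-3}\eta^2\mu_h\quad\text{if $h$ is not bad.}
\end{equation}

For an integer $1\le\lambda\le X$, let $N(\lambda)$ be the number of $h\in\mathcal H$ with
$\mu_h\ge\lambda$, and $N_b(\lambda)$ the number of bad ones among them. Put
$M_h=\lambda h_1h_2\le p\rho^{-3/8}$. The condition $\mu_h\ge\lambda$ reads $|J|\le pq/M_h$, where
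$J=pq\,\theta_h$ is uniformly distributed on the invertible classes. As $pq/M_h\ge q$, at most
$16\eta\,pq/M_h$ of these $J$ satisfy $\|J/q\|<\eta$ or $\|J/p\|<\eta$. Hence
\begin{equation}\label{bad}
\E N_b(\lambda)\le32\,\eta\,W/\lambda .
\end{equation}

\begin{lem}\label{orth}
Under $\PP'$, the characters $e(\alpha\theta_h)$, for $h\in\mathcal H$ and $0<|\alpha|\le M_h$,
are centred and pairwise orthogonal.
\end{lem}

\begin{proof}
They are non-trivial because $p\nmid\alpha h_1$. Suppose that
$\alpha h-\alpha'h'\in p\Z\times q\Z$. Since $|\alpha h_2-\alpha'h_2'|\le2p\rho^{-1/4}<q$, we have
$\alpha h_2=\alpha'h_2'$. It follows that $p$ divides $\alpha(h_1h_2'-h_1'h_2)$. Both factors are
less than $p$ in modulus, so $h_1h_2'=h_1'h_2$. By coprimality $h=h'$, and then $\alpha=\alpha'$.
\end{proof}

Let $S_h^\pm$ be the polynomials \eqref{selberg} for $\varepsilon=1/M_h$ and $N=M_h$. Then
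$Y:=\sum_{h\in\mathcal H}S_h^-(\theta_h)\le N(\lambda)$. By Lemma \ref{orth}, the mean and the
variance of $Y$ under $\PP'$ satisfy
\begin{equation}\label{moments}
W/\lambda\le\E'(Y)\le2W/\lambda,\qquad\operatorname{Var}'(Y)\le18\,W/\lambda .
\end{equation}
Using the $S_h^+$ and \eqref{compare}, we also get, for $h\ne h'$,
\begin{equation}\label{pair}
\PP(\mu_h\ge\lambda,\ \mu_{h'}\ge\lambda)\le\frac{18}{\lambda^2h_1h_2h_1'h_2'} .
\end{equation}

{\bf Proof of a).} For $\lambda\ge\ell^2$, \eqref{moments} and the Cauchy--Schwarz inequality give
\[
\PP'(Y>0)\ge\E'(Y)^2/\E'(Y^2)\gg\ell^2/\lambda .
\]
Since $2/p\le1/\rho=o(1/\lambda)$, we get $\PP(N(\lambda)\ge1)\gg\ell^2/\lambda$ by
\eqref{compare}. If $\eta$ is a small absolute constant, \eqref{bad} shows that, with probability
$\gg\ell^2/\lambda$, there is an $h$ which is not bad and has $\mu_h\ge\lambda$. We conclude by
\eqref{good}. \qed

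\medskip
{\bf Proof of b).} Let $\mathcal D$ be the set of powers of $2$ in $[\ell^{9/5},\ell^{19/10}]$,
$\lambda_0$ its least element, and $\mathcal S=\{h\in\mathcal H:\mu_h\ge\lambda_0\}$.

{\it The sum of the large coefficients.} By \eqref{moments} and Chebyshev's inequality, outside an
event of probability $O(\ell^{-1/10})$ we have $\lambda N(\lambda)\ge W/2$ for all
$\lambda\in\mathcal D$. By \eqref{bad}, outside an event of probability $O(\eta)$ we have
$\sum_{\mathcal D}\lambda N_b(\lambda)\le\frac14W\Card\mathcal D$. The powers of $2$ not exceeding
$\mu_h$ add up to at most $2\mu_h$. So, outside these two events, \eqref{good} gives
\begin{equation}\label{mass}
\sum_{h\in\mathcal S}|\tilde a(\theta_h)|\gg
\eta^2\sum_{\lambda\in\mathcal D}\lambda\bigl(N(\lambda)-N_b(\lambda)\bigr)
\gg\eta^2\ell^2\log\ell .
\end{equation}

{\it Lacunarity.} Let $Q=e^{\sqrt\ell}$. Outside an event of probability $O(\ell^{-1/20})$, the
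following properties hold:

(i) $\Card\mathcal S\le\ell^{1/4}$, and $\mu_h\le\ell^3$ for all $h\in\mathcal S$;

(ii) for $h\ne h'$ in $\mathcal S$, none of the ratios $h_1/h_1'$, $h_2/h_2'$,
$h_1h_2/(h_1'h_2')$ lies in $[Q^{-1},Q]$.

Indeed, \eqref{oneh} gives $\PP(\mu_h\ge\lambda)\le4/(\lambda h_1h_2)$, and (i) follows from
Markov's inequality. By \eqref{pair}, the mean number of pairs violating (ii) is
$O(\lambda_0^{-2}\ell^3\log Q)=O(\ell^{-1/10})$.

Assume (i) and (ii). Then each of the three families $(h_1)$, $(h_2)$, $(|\theta_h|)$, indexed by
$\mathcal S$, is lacunary with ratio at least $3$. In each of them, a signed sum of distinct terms
has modulus between $\frac12$ and $\frac32$ times its largest term. Let $h^*$ be a non-empty signed
sum of distinct elements of $\mathcal S$. Then $0<|h_1^*|\le p/2$, $0<|h_2^*|\le q/2$, and
$\theta_{h^*}\ne0$ is the corresponding signed sum of the $\theta_h$.

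Suppose that $h^*$ has at least two terms, and let $\Pi_-$, $\Pi_+$ be the smallest and the largest
value of $h_1h_2$ among them. Then $|h_1^*h_2^*|\ge\Pi_+/4$,
$|\theta_{h^*}|\ge1/(2\ell^3\Pi_-)$ and $\Pi_+\ge Q\,\Pi_-$. By \eqref{value},
\begin{equation}\label{cross}
|\tilde a(\theta_{h^*})|\le\frac1{8|h_1^*h_2^*\theta_{h^*}|}\le\frac{\ell^3}Q .
\end{equation}

{\it Conclusion.} Choose $\epsilon_h$ of modulus $1$ such that
$\epsilon_h\tilde a(\theta_h)=|\tilde a(\theta_h)|$, and put
\[
F(k)=\prod_{h\in\mathcal S}\bigl(1+\operatorname{Re}(\epsilon_he(k\theta_h))\bigr).
\]
This function is non-negative and has mean $1$ on $\{0,\dots,n-1\}$. We expand the product and use
\eqref{cross} together with $\tilde a(0)=1/n>0$:
\[
A\ge\frac1n\sum_{k<n}a(k)F(k)\ge\sum_{h\in\mathcal S}|\tilde a(\theta_h)|
-2^{\ell^{1/4}}\ell^3/Q .
\]
The subtracted term is at most $1\le A$. So $2A\ge\sum_{\mathcal S}|\tilde a(\theta_h)|$, and
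\eqref{mass} gives the result. \qed

\section{\bf Proof of Proposition \ref{decor} (decorrelation)}\label{sec4}

A regular vector is determined by $h$, since $|\theta|<\frac12$. If $\mu(\xi)\ge\lambda$, then
\[
K/p\le|\theta|\le\varepsilon_h:=1/(\lambda d_1d_2).
\]
So we only consider the $h$ with $d_1\geq K$, $|h_1|,|h_2|\le2p/K^3$ and $\varepsilon_h\ge K/p$.
For them $\sum_h\varepsilon_h\ll L^2/\lambda$. It therefore suffices to show that two given vectors
$h,h'$ come from a pair counted in the proposition with probability
$O(\varepsilon_h\varepsilon_{h'})$. We distinguish two cases, according to the existence of
integers $(\alpha,\beta)\ne(0,0)$ such that
\begin{equation}\label{relation}
\alpha h+\beta h'\in p\Z\times q\Z,\qquad|\alpha|\le\frac1{4\varepsilon_h},\qquad
|\beta|\le\frac1{4\varepsilon_{h'}} .
\end{equation}

{\it 1) There is no such relation.} We bound the indicator function of
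$\|h_1u+h_2v\|\le\varepsilon_h$ by a polynomial $S^+$ of degree at most
$\lfloor1/(4\varepsilon_h)\rfloor$, whose integral is at most $6\varepsilon_h$. We do the same for
$h'$. Under $\PP'$, the mean of the product of these polynomials is the product of their integrals.
By \eqref{compare}, the probability is at most $72\,\varepsilon_h\varepsilon_{h'}$.

{\it 2) There is a relation \eqref{relation}.} We show that the probability is zero. Since
$|\alpha|,|\beta|\le p/(4K)$, their greatest common divisor is prime to $pq$, and we may assume that
it is $1$. Let $\xi,\xi'\in\mathcal R$ correspond to $h,h'$, with $\mu(\xi),\mu(\xi')\ge\lambda$.

The number $\alpha\theta+\beta\theta'$ is an integer of modulus at most $\frac12$. The number
$\alpha h_2+\beta h_2'$ is a multiple of $q$ of modulus at most $p^2<q$. Therefore
\[
\alpha J+\beta J'=0,\qquad\alpha h_2+\beta h_2'=0 .
\]
In particular $\alpha\beta\ne0$, $\beta$ divides $\gcd(h_2,J)$, and $\alpha$ divides
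$\gcd(h_2',J')$. By \eqref{regular}, $|\alpha|,|\beta|<K$. So $\alpha h_1+\beta h_1'$ is a multiple
of $p$ of modulus at most $4p/K^2$, and it vanishes too. Thus $\alpha\xi+\beta\xi'=0$. As both
vectors are primitive, with $\theta,\theta'>0$, they are equal. \qed

\section{\bf Appendix: proof of Proposition \ref{expand}}

We first count lattice points in a box. The lemma below is a variant of estimates of
M.~Skriganov \cite{Sk} and V.~Bykovskii \cite{By}, and the dyadic decomposition is in the spirit of
these papers.

\begin{lem}\label{box}
Let $\Gamma\subset\R^3$ be a lattice of covolume $1/V$, $V\ge2$, and let $B$ be a product of three
intervals of length at most $1$. With $G(\xi)=\prod_{j=1}^3\max(1,|\xi_j|)$, we have
$|\hat1_B|\le1/G$ and
\[
\Card(\Gamma\cap B)=V\sum_{\xi\in\Gamma^*,\ G(\xi)\le V}\hat1_B(\xi)
+O\Bigl(\sum_{\xi\in\Gamma^*,\ G(\xi)\le V}\log^2\frac{2V}{G(\xi)}\Bigr).
\]
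\end{lem}

\begin{proof}
The bound on $\hat1_B$ is immediate. Let $\psi$ be a Schwartz function such that $\hat\psi$ equals
$1$ on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$, and let $\psi_i(x)=2^i\psi(2^ix)$. If
$f$ is the indicator function of an interval of length at most $1$, we put
\[
f^{[0]}=f,\qquad f^{[i]}=f-f*\psi_{i-1}\quad(i\ge1),\qquad f^{(i)}=f^{[i]}-f^{[i+1]} .
\]
Then $f=\sum_{i<m}f^{(i)}+f^{[m]}$ everywhere, for every $m\ge0$. Moreover
\begin{equation}\label{decay}
|f^{(i)}(x)|+|f^{[i]}(x)|\ll\sum_b(1+2^i|x-b|)^{-2},
\end{equation}
where $b$ runs over the two endpoints. The $f^{(i)}$ are Schwartz functions, with spectrum in
$[-1,1]$ for $i=0$ and in $\{2^{i-2}\le|\xi|\le2^i\}$ for $i\ge1$.

Write $1_B=f_1\otimes f_2\otimes f_3$ and $m=\lfloor\log_2V\rfloor$. We expand $f_1$ to the order
$m$. In the term containing $f_1^{(i)}$ we expand $f_2$ to the order $m-i$, and in the term
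containing $f_1^{(i)}\otimes f_2^{(j)}$ we expand $f_3$ to the order $m-i-j$. This gives
\[
1_B=F+\sum_{i+j+l=m}F_{ijl},\qquad F=\sum_{i+j+l<m}f_1^{(i)}\otimes f_2^{(j)}\otimes f_3^{(l)},
\]
where $F_{ijl}$ is a tensor product of three functions satisfying \eqref{decay} with the indices
$i,j,l$.

The function $\hat F$ vanishes where $G>V$, equals $\hat1_B$ where $G<2^{m-6}$, and is $O(1/G)$
everywhere. By Poisson's formula, $\sum_\Gamma F$ is the main term of the lemma, up to $O(1)$ for
each $\xi$ with $G(\xi)\le V$.

Let $w$ be the convolution of $(1+x^2)^{-1}$ with $(\sin\pi x/\pi x)^2$. Then
$w(x)\asymp(1+|x|)^{-2}$, and $\hat w$ is bounded and supported in $[-1,1]$. By \eqref{decay},
$|F_{ijl}|$ is dominated by eight translates of $w(2^ix_1)w(2^jx_2)w(2^lx_3)$. Since $2^m\asymp V$,
Poisson's formula gives
\[
\sum_\Gamma|F_{ijl}|\ll\Card\{\xi\in\Gamma^*:\ |\xi_1|\le2^i,\ |\xi_2|\le2^j,\ |\xi_3|\le2^l\}.
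\]
A vector $\xi$ belongs to one of these sets only if $G(\xi)\le V$, and then it belongs to
$O(\log^2(2V/G(\xi)))$ of them.
\end{proof}

{\bf End of the proof of Proposition \ref{expand}.} Let $y_1,y_2$ be two distinct forms among $x$,
$y$, $x+y$. Consider first a parallelogram $P=\{y_1\in I,\ y_2\in I'\}$, where $I,I'$ are
intervals with $|I|\le\delta$, $|I'|\le1$. We use $y_1/\delta$ and $y_2$ as the first two
coordinates of $\R^3$. Then $\Lambda$ has covolume $1/V$, and $\xi$ has coordinates
$(\pm\delta k_1,\pm k_2,p\theta)$ for one of the six pairs $(k_1,k_2)$. Hence
$G(\xi)\ge H_\delta(\xi)$.

We apply Lemma \ref{box} to the two terms of \eqref{count}. As
\[
p\,\bigl(\hat1_{I_k}(p\theta)-\hat1_{I_{k-q}}(p\theta)\bigr)=\kappa(\theta)\,e(k\theta),
\]
we obtain the bound $|\hat1_P(h)\kappa(\theta)|\le2V/G(\xi)$, and the expansion with the sum
restricted to $G(\xi)\le V$. Each term with $H_\delta(\xi)\le V<G(\xi)$ is $O(1)$ and can be added.
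This proves the proposition for such parallelograms, and in particular for admissible rectangles.

Finally, let $P$ be a translate of $T(t)$ with $0<t\le\delta$, and let $b_1,b_2,b_3$ be the
barycentric coordinates in $P$. At every point of the plane,
\[
\int_0^11_{\{0\le b_1\le s,\ 0\le b_2\le1-s\}}\,ds=b_3\,1_P .
\]
Adding the three identities of this kind, we write $1_P$ as a sum of three averages of indicator
functions of parallelograms of the previous type. The result follows by linearity. \qed

\end{document}
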